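# Singular Contour Dynamics and Hamiltonian Symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local well-posedness theorem of Li, Roulley and Scrobogna for three-dimensional vortex sheets with gravity, surface tension and constant background vorticity. Data of size $\varepsilon$ generate unique solutions for times of order $\varepsilon^{-1}$, uniformly on compact subsets of the stable parameter set. The proof uses no paradifferential calculus and no commutator estimate. One Fourier inequality shows that the contour equation is analytic. Its Hamiltonian structure then turns it into a symmetric system, which is solved by freezing the coefficient on short time steps. Every real regularity index $s>15/4$ is covered. The same inequality also gives a short, independent proof of their abstract paralinearization theorem.

## 1. Presentation of the problem and main contributions

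Contour dynamics describes a fluid interface by a closed equation on the interface itself. This equation is quasilinear, and it involves singular integrals whose kernels depend on the unknown. Li, Roulley and Scrobogna [LRS] paralinearize a general class of such integrals and deduce a Cauchy theory for three-dimensional vortex sheets. Their deduction passes through the symbols of all the operators in the system, a good unknown, two diagonalizations, separate high- and low-frequency energies, and a Bona–Smith argument.

We show that the Cauchy theory follows from two properties alone: the equation is analytic, and it is Hamiltonian. We prove both, and we use no result of [LRS].

Two inviscid, incompressible, irrotational fluids occupy the regions
$$\mathcal D^\pm=\{(x,x_3)\in\mathbb R^2\times\mathbb R:\ \pm(x_3-\eta(t,x))>0\}.$$
Their densities are $\rho^\pm=\rho_\star(1\mp\mathfrak a/2)$, where $\mathfrak a\in(0,2]$ is the Atwood number. We fix $\rho_\star>0$, gravity $\mathfrak g>0$ and surface tension $\sigma>0$, and put $\kappa=\sigma/\rho_\star$. Far from the interface the velocities tend to $\pm(U,0)$. Here $U=\bar\Omega^\perp/2$, the vector $\bar\Omega\in\mathbb R^2$ is the background vorticity, and $A^\perp=(-A_2,A_1)$.

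### 1.1 Functional setting

The norm of $H^p$ is $\|\cdot\|_p$, and unknowns are real-valued. We write
$$\delta_zf(x)=f(x)-f(x-z),\qquad \Delta_zf=\delta_zf/|z|,\qquad \hat z=z/|z|.$$
Principal values are limits of integrals over $\delta<|z|<1/\delta$. On $\mathbb R^2$ we use the spaces
$$\mathcal X^s=H^{s+\frac14}\times H^{s-\frac14},\qquad E^p=\{\psi\in\dot H^{\frac12}:|D|^{\frac12}\psi\in H^p\},\qquad \mathcal E^p=H^{p+1}\times E^p .$$
Thus $\mathcal X^s\subset\mathcal E^{s-3/4}$. For $p\ge0$ we have $E^p\subset L^4$, and $C_c^\infty$ is dense in $E^p$. *Analytic* means real-analytic, between Banach spaces, near the origin.

### 1.2 Main results

#### 1.2.1 The contour-dynamics formulation

For a scalar function $f$, set
$$(\mathsf Bf,\mathsf qf)(x)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\mathbb R^2}\frac{(z,\delta_z\eta(x))}{(|z|^2+\delta_z\eta(x)^2)^{3/2}}\,f(x-z)\,dz .$$
Given a vorticity $\Omega:\mathbb R^2\to\mathbb R^2$, let $\nu=(-\nabla\eta,1)$ and $\boldsymbol\omega=(\Omega,\nabla\eta\cdot\Omega)$. The Birkhoff–Rott velocity is
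$$\mathbf w=(W,w_3)=(\mathsf B,\mathsf q)\times\boldsymbol\omega=\big(\mathsf q\,\Omega^\perp-\mathsf B^\perp[\nabla\eta\cdot\Omega],\ \mathsf B^\perp\!\cdot\Omega\big).\tag{1.1}$$
The canonical unknown is $Y=(\eta,\psi)$. It determines $\Omega$ through
$$\Omega+\mathfrak a\,\nabla^\perp\Delta^{-1}\operatorname{div}(W+w_3\nabla\eta)=\bar\Omega+\nabla^\perp\psi.\tag{1.2}$$
The contour dynamics equation (CDE) is
$$\begin{aligned}
\eta_t&=F_1:=\mathbf w\cdot\nu,\\
\psi_t&=F_2:=\kappa\operatorname{div}\frac{\nabla\eta}{|\nu|}-\mathfrak{ga}\,\eta+\Omega^\perp\!\cdot W-\mathfrak a\Big(\frac{|\mathbf w|^2}2-w_3F_1+\frac{|\boldsymbol\omega|^2}{8|\nu|^2}-\frac{|\bar\Omega|^2}8\Big).
\end{aligned}\tag{1.3}$$
This is the canonical CDE of [LRS]. In the notation used there, $\psi=\tilde\psi$, $\mathbf w=-\mathbf v^\star$ and $\Omega=\tilde\Omega[\bar\Omega](\eta)+S(\mathfrak a|\eta)\tilde\psi$.

#### 1.2.2 Local well-posedness

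The stable parameter set is
$$\mathcal S_{\rm st}=\{(\mathfrak a,\bar\Omega)\in(0,2]\times\mathbb R^2:\ \mathsf W<1\},\qquad \mathsf W=\frac{(4-\mathfrak a^2)|\bar\Omega|^2}{16\sqrt{\kappa\mathfrak{ga}}}.$$
It contains the one-phase endpoint $\{2\}\times\mathbb R^2$. The following is the main theorem of [LRS], with an explicit regularity threshold.

**Theorem 1.1 (Uniform local well-posedness).** *Let $s>15/4$ and let $K\subset\mathcal S_{\rm st}$ be compact. There are $\varepsilon_0,c,C>0$ with the following property. If $(\mathfrak a,\bar\Omega)\in K$ and $\|Y_0\|_{\mathcal X^s}\le\varepsilon<\varepsilon_0$, then (1.3) has a unique solution*
$$Y\in C(I;\mathcal X^s)\cap C^1(I;\mathcal X^{s-\frac32}),\qquad I=[-c/\varepsilon,c/\varepsilon],$$
*with $Y(0)=Y_0$. It satisfies $\|Y(t)\|_{\mathcal E^{s-3/4}}\le C\varepsilon$ on $I$.*

#### 1.2.3 Paralinearization of graph kernels

We also reprove the abstract theorem of [LRS], although Theorem 1.1 does not need it. Let $d\ge1$, $0<n\le d$, $\beta=d-n$, and
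$$\mathsf t(\eta)\omega(x)=\mathrm{p.v.}\!\int_{\mathbb R^d}\frac{h(\hat z)}{|z|^n}\,k(\Delta_z\eta(x))\,\omega(x-z)\,dz .$$
Here $h\in C^\infty(\mathbb S^{d-1})$ and $k$ are real, $k$ is analytic near $0$, and $\tilde k=k-k(0)$ vanishes to order at least $\ell\ge1$. If $\beta=0$, one of $h,k$ is even and the other odd. If $\beta>0$, then $k(0)=0$ and $\ell>\beta$.

Fix $\epsilon\in(0,1/4)$ and a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $|z|\le1.1$ and to $0$ on $|z|\ge1.9$. The Bony–Weyl quantization is given by
$$\widehat{\mathrm{Op}^{BW}(a)f}(\xi)=(2\pi)^{-d/2}\int\chi\Big(\frac{2(\xi-\xi')}{\epsilon|\xi+\xi'|}\Big)\,\hat a\Big(\xi-\xi',\frac{\xi+\xi'}2\Big)\hat f(\xi')\,d\xi'.$$
A symbol $a(\eta;x,\xi)$, smooth in $\xi\ne0$, belongs to $\Gamma^m_{\ge\ell}$ if for each $\alpha$ there is $\mu\ge0$ such that
$$\|\partial_\xi^\alpha a(\eta;\cdot,\xi)\|_s\lesssim|\xi|^{m-|\alpha|}\,\|\eta\|_{s_0+\mu}^{\ell-1}\|\eta\|_{s+\mu}$$
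for $s\ge s_0$, $|\xi|\ge1/2$ and $\|\eta\|_{s_0+\mu}$ small. The class $\Gamma^m_{\ge0}$ is $\Gamma^m_{\ge1}$ plus the Fourier multipliers of order $m$. For symbols linear in $\omega$, the class $\Gamma^m_{\ge\ell}[\omega]$ is defined by replacing the last two factors with the tame bound
$$\|\eta\|_{s_0+\mu}^{\ell-1}\|\omega\|_{s+\mu}+\|\eta\|_{s_0+\mu}^{\max(\ell-2,0)}\|\eta\|_{s+\mu}\|\omega\|_{s_0+\mu}.$$

**Theorem 1.2 (Critical and subcritical paralinearization).** *For every $\varrho\ge0$ there are $s_0,r_0>0$ such that, for $\|\eta\|_{s_0}<r_0$ and $\omega\in H^{s_0}$,*
$$\mathsf t(\eta)\omega=\mathrm{Op}^{BW}\big(\omega\,a^\eta(\nabla\eta,\xi)+b^\eta\big)\eta+\mathrm{Op}^{BW}\big(a^\omega(\nabla\eta,\xi)+b^\omega\big)\omega+R^\eta\eta+R^\omega\omega .$$
*All these operators preserve real functions, and they have the following properties.*

- *If $\beta>0$, the principal symbols are*
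$$a^\eta(P,\xi)=\int\frac{\chi(z)h(\hat z)}{|z|^{n+1}}k'(P\cdot\hat z)(1-e^{-iz\cdot\xi})\,dz,\qquad a^\omega(P,\xi)=\int\frac{\chi(z)h(\hat z)}{|z|^{n}}k(P\cdot\hat z)e^{-iz\cdot\xi}\,dz.\tag{1.4}$$
*If $\beta=0$, they are*
$$a^\eta=\frac\pi2\int_{\mathbb S^{d-1}}|\vartheta\cdot\xi|\,h(\vartheta)k'(P\cdot\vartheta)\,d\vartheta,\qquad a^\omega=-\frac{i\pi}2\int_{\mathbb S^{d-1}}\operatorname{sgn}(\vartheta\cdot\xi)\,h(\vartheta)k(P\cdot\vartheta)\,d\vartheta.\tag{1.5}$$
*In both cases $a^\eta(\nabla\eta,\xi)\in\Gamma^1_{\ge\ell-1}$ and $a^\omega(\nabla\eta,\xi)-a^\omega(0,\xi)\in\Gamma^{-\beta}_{\ge\ell}$.*
- *The lower-order symbols satisfy $b^\eta\in\Gamma^0_{\ge\ell}[\omega]$ and $b^\omega\in\Gamma^{-\beta-2}_{\ge\ell}$.*
- *The operator $R^\omega$ depends only on $\eta$, while $R^\eta$ depends on $\eta$ and linearly on $\omega$. For all $s\ge s_0$,*
$$\|R^\omega f\|_s\lesssim\|\eta\|_{s_0}^\ell\|f\|_{s-\varrho},\qquad\|R^\eta f\|_s\lesssim\|\eta\|_{s_0}^{\ell-1}\|\omega\|_{s_0}\|f\|_{s-\varrho}.\tag{1.6}$$
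- *If $\beta=0$, then $\mathsf t(\eta)$ is skew-adjoint, $a^\omega$ and $b^\omega$ are purely imaginary and odd in $\xi$, and $\partial_\xi a^\eta=i\partial_Pa^\omega$.*

### 1.3 Ideas of the proof

**From the CDE to a symmetric system.** In a moving frame, and after constant Fourier multipliers are applied to $\eta$ and $\psi$, the CDE reads
$$u_t=L(u+N(u)).$$
Here $L$ is a skew-adjoint Fourier multiplier of order $3/2$, and $N$ is analytic from $H^r$ to $H^r$, where $r=s-3/4$. The Hamiltonian structure says that $N'(u)$ is symmetric. The unknown $v=u+N(u)$ therefore solves
$$v_t=S(v)Lv,\qquad S(v)=\mathrm{Id}+N'(u)\ \text{ symmetric}.$$
Symmetry also transfers the bounds on $S(v)$ to low Sobolev indices, by duality and interpolation.

**From the symmetric system to the Cauchy theory.** We measure the $H^r$ norm with a fractional power of the generator $S(v)L$. The flow with frozen coefficient preserves this norm exactly, so nothing has to be commuted. The norm involves $S(v)$ only on spaces of index at most $r-3/2$. Hence it depends only on $v\in H^{r-3/2}$, which moves at speed $O(\varepsilon)$. This gives the lifespan $\varepsilon^{-1}$.

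### 1.4 Previous results

**The two-phase problem.** Local existence for three-dimensional vortex sheets with surface tension is due to Ambrose and Masmoudi [AM], Cheng, Coutand and Shkoller [CCS], and Shatah and Zeng [SZ1]. Lannes [La] found the nonlinear stability criterion that corresponds to $\mathsf W<1$. The paradifferential approach to capillary waves was developed in [ABZ]. The Hamiltonian structure goes back to Zakharov [Z] for one fluid and to Benjamin and Bridges [BB] for two. Section 4 is a version of their computation.

**Abstract quasilinear equations.** Section 5 belongs to the theory of Kato [K2] and of Hughes, Kato and Marsden [HKM]. Approximation by frozen generators is classical there; see also [Mu]. Taking the gradient of the energy as unknown is the symmetrization of Godunov and of Friedrichs and Lax [FL].

The closest work in method is that of Shatah and Zeng [SZ2]. They put a Hamiltonian equation in quasilinear form by a local diffeomorphism, and use state-dependent energies on the domains of integer powers of the linearized generator. They apply this to capillary waves through an analysis of the Dirichlet–Neumann operator, and outline the two-fluid case. Here one Fourier inequality replaces that analysis. Spectral norms reach every real index, and a direct time-stepping argument replaces evolution operators and the fixed-point iteration.

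**Contour dynamics.** The Fourier inequality is the one used for the Muskat equation in [CCGS, CCGRS]. Particular contour operators were paralinearized in [AL, MRS]. The frequency decomposition in Section 6 is Bony's [Bo].

### 1.5 Structure of the paper

Section 2 contains the Fourier inequality. Section 3 linearizes the CDE, Section 4 establishes its Hamiltonian structure, and Section 5 proves Theorem 1.1. Section 6 proves Theorem 1.2 and depends only on Lemma 2.1.

## 2. Multilinear toolkit

This section provides the only singular-integral estimate needed for Theorem 1.1. A multilinear operator has *symbol* $m$ if it maps the plane waves $e^{ix\cdot\xi_l}$, $0\le l\le j$, to $m(\xi_0,\dots,\xi_j)e^{ix\cdot(\xi_0+\dots+\xi_j)}$.

**Lemma 2.1 (Bounded symbols).** *Let $j\ge0$ and let $h\in C^\infty(\mathbb S^{d-1})$ satisfy $h(-\vartheta)=(-1)^{j+1}h(\vartheta)$. Then the operator*
$$\mathrm{p.v.}\!\int_{\mathbb R^d}\frac{h(\hat z)}{|z|^d}\,f(x-z)\prod_{l=1}^j\Delta_z\eta_l(x)\,dz$$
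*has a symbol bounded by $C\|h\|_{L^1}|\xi_1|\cdots|\xi_j|$, with $C$ absolute. The symbols of the truncated integrals obey the same bound and converge pointwise.*

*Proof.* On a plane wave, $\Delta_z$ is multiplication by $i\hat z\cdot\xi_l\int_0^1e^{-it_lz\cdot\xi_l}dt_l$. Put $\zeta=\xi_0+\sum_{l\ge1}t_l\xi_l$. In polar coordinates the truncated symbol is
$$-i\int_{[0,1]^j}\int_{\mathbb S^{d-1}}h(\vartheta)\prod_{l=1}^j(i\vartheta\cdot\xi_l)\int_\delta^{1/\delta}\frac{\sin(\lambda\,\vartheta\cdot\zeta)}\lambda\,d\lambda\,d\vartheta\,dt .$$
The cosine has dropped out because the amplitude is odd in $\vartheta$. The inner integral is uniformly bounded and tends to $\frac\pi2\operatorname{sgn}(\vartheta\cdot\zeta)$. ∎

Now let $d=2$ and $p>1$, and put $\mathbb B^p=\{f\in H^p:\hat f\in L^\infty\}$. For maps $f,g$ we write $f\equiv g$ if $f-g$ is analytic with values in $\mathbb B^p$ and vanishes to second order at the origin. Bounded Fourier multipliers preserve this relation. A product of two $H^p$-valued analytic maps vanishing at the origin is $\equiv0$.

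**Corollary 2.2.** *Let $f=f_0+f_1$, with $f_0$ a constant. Then $\mathsf Bf$ and $\mathsf qf$ are $H^p$-valued analytic functions of $\nabla\eta\in H^p$ and $f_1\in H^p$, and*
$$\mathsf Bf\equiv-\tfrac12|D|^{-1}\nabla f_1,\qquad\mathsf qf\equiv\tfrac12f_0|D|\eta .$$

*Proof.* With $X=\Delta_z\eta$, the kernels are $(4\pi|z|^2)^{-1}(\hat z,X)(1+X^2)^{-3/2}$. Expand them in powers of $X$. Lemma 2.1 applies to each term and dominates its Fourier transform by
$$C^{j+1}\,|\widehat{\nabla\eta}|*\dots*|\widehat{\nabla\eta}|*|\hat f|.$$
Since $H^p$ is an algebra, the series converges in $H^p$ for small $\nabla\eta$. Since $L^2*L^2\subset L^\infty$, the terms with at least two nonconstant factors form a convergent series in $\mathbb B^p$. The same bounds hold for the truncated integrals, so the sums are the principal values.

The flat operator $\mathsf B$ annihilates constants. The two remaining terms have symbols
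$$-\frac i8\int_{\mathbb S^1}\vartheta\operatorname{sgn}(\vartheta\cdot\xi)\,d\vartheta=-\frac{i\xi}{2|\xi|},\qquad\frac18\int_{\mathbb S^1}|\vartheta\cdot\xi|\,d\vartheta=\frac{|\xi|}2 .\qquad∎$$

## 3. Linearization at the trivial state

We now isolate the linear part of the CDE and show that the rest is analytic. Define the Fourier multipliers $\Lambda$ and $M$ by
$$\Lambda(\xi)^2=\mathfrak{ga}+\kappa|\xi|^2-\frac{4-\mathfrak a^2}2\,\frac{(U\cdot\xi)^2}{|\xi|},\qquad M(\xi)^2=\frac{|\xi|}2 .$$
The shear term is at most $2\mathsf W\sqrt{\kappa\mathfrak{ga}}\,|\xi|\le\mathsf W(\mathfrak{ga}+\kappa|\xi|^2)$. Hence
$$\Lambda(\xi)\simeq\langle\xi\rangle\quad\text{uniformly on }K,\tag{3.1}$$
and $Y\mapsto u=(\Lambda\eta,M\psi)$ is an isomorphism from $\mathcal E^p$ onto $H^p(\mathbb R^2;\mathbb R^2)$. The parameters enter (1.1)–(1.3) polynomially. Together with (3.1), this makes all radii and constants in Sections 3–5 uniform on $K$.

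**Proposition 3.1 (Analytic form of the CDE).** *Let $p>3/2$. For $Y$ small in $\mathcal E^p$, equation (1.2) has a unique solution in $\bar\Omega+H^{p-1/2}$. It has the form $\Omega=\bar\Omega+\nabla^\perp\varphi$, and $(\eta,\psi)\mapsto(\eta,\varphi)$ is an analytic local diffeomorphism of $\mathcal E^p$. Moreover,*
$$F_1=\tfrac{\mathfrak a}2U\cdot\nabla\eta+M\big(u_2+N_2(u)\big),\qquad F_2=\tfrac{\mathfrak a}2U\cdot\nabla\psi-\Lambda\big(u_1+N_1(u)\big),\tag{3.2}$$
*where $N=(N_1,N_2)$ is analytic from $H^p$ to $H^p$, with $N(0)=0$ and $N'(0)=0$.*

*Proof.* We use Section 2 with index $p-1/2$. Since $|\xi|^{-1/2}$ is locally square integrable on $\mathbb R^2$,
$$|D|^{-1/2}:\mathbb B^{p-1/2}\to H^p\quad\text{is bounded}.\tag{3.3}$$

**Part 1 (The vorticity).** Take $(\eta,\varphi)\in\mathcal E^p$ as the variable, and set $\Omega=\bar\Omega+\nabla^\perp\varphi$. Corollary 2.2 gives
$$w_3\equiv\tfrac12|D|\varphi,\qquad W\equiv\tfrac12|D|\eta\,\bar\Omega^\perp+\tfrac12|D|^{-1}\nabla^\perp(\bar\Omega\cdot\nabla\eta)=-\nabla|D|^{-1}U\cdot\nabla\eta .$$
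The last equality is the decomposition of $\bar\Omega^\perp$ along $\xi$ and $\xi^\perp$. Define
$$\theta=\Delta^{-1}\operatorname{div}(W+w_3\nabla\eta),\qquad\text{so that}\qquad|D|\theta\equiv-U\cdot\nabla\eta .$$
By (3.3), $\theta$ is analytic with values in $E^p$. Equation (1.2) holds with $\psi=\varphi+\mathfrak a\theta$. The differential of $(\eta,\varphi)\mapsto(\eta,\psi)$ at $0$ is triangular, with the identity on the diagonal. The inverse function theorem therefore applies, and
$$|D|\varphi\equiv|D|\psi+\mathfrak aU\cdot\nabla\eta .$$
The solution of (1.2) is unique because the linear map $\Omega\mapsto W+w_3\nabla\eta$ has norm $O(\|\nabla\eta\|_{p-1/2})$ on $H^{p-1/2}$.

**Part 2 (The two equations).** First,
$$F_1\equiv w_3\equiv M^2\psi+\tfrac{\mathfrak a}2U\cdot\nabla\eta,$$
and (3.3) gives the assertion on $N_2$. Next, the last two terms of $F_2$ are
$$\equiv2U\cdot W+\tfrac{\mathfrak a}2U\cdot\nabla\varphi\equiv\tfrac{\mathfrak a}2U\cdot\nabla\psi-\tfrac{4-\mathfrak a^2}2|D|^{-1}(U\cdot\nabla)^2\eta .$$
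The curvature term is $\kappa\Delta\eta$ plus an $H^{p-1}$-valued analytic function that vanishes to third order. Since $\Lambda^{-1}$ maps $H^{p-1}$ to $H^p$, the assertion on $N_1$ follows. ∎

## 4. Recasting the CDE as a Hamiltonian system

The goal of this section is the following symmetry.

**Proposition 4.1.** *Let $p>3/2$. For $u$ small in $H^p$, the operator $N'(u)$ is symmetric for the $L^2$ inner product $\langle\cdot,\cdot\rangle$.*

We use the classical jump relation [CK, Chapter 2]. For a smooth surface with unit normal $\mathbf n$ and a smooth compactly supported density $g$, the field $\nabla\int g(X')(4\pi|X-X'|)^{-1}dS(X')$ extends continuously to each side. Its limit from the side $\pm\mathbf n$ is its principal value on the surface plus $\mp\frac12g\mathbf n$.

*Proof.* We construct a function whose gradient is $u+N(u)$.

**Part 1 (The Dirichlet energy).** For $f\in\dot H^{1/2}$, let $\mathcal K^\pm(\eta,f)$ be the minimum of
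$$\frac12\int_{\pm y>0}\big(|\nabla_x\Phi-\Phi_y\nabla\eta|^2+\Phi_y^2\big)\,dx\,dy$$
over the finite-energy functions with $\Phi(x,0)=f$. The minimizer is $\phi(x,y+\eta(x))$, where $\phi$ is the finite-energy harmonic extension of $f$ to $\mathcal D^\pm$. The form is coercive and polynomial in $\nabla\eta$. By the Lax–Milgram lemma, $\mathcal K^\pm$ is smooth in $(\nabla\eta,f)\in L^\infty\times\dot H^{1/2}$. Its derivative in $\eta$ is computed with the minimizer held fixed.

Suppose that $\eta\in C_c^\infty$, and that $\mathbf u=\nabla\phi$ is $O(|X|^{-2})$ at infinity and continuous up to the boundary, with trace $\mathbf v$. Then
$$d\mathcal K^\pm=\mp\int(\mathbf v\cdot\nu)\,df+\big(\tfrac12|\mathbf v|^2-v_3\,\mathbf v\cdot\nu\big)\,d\eta .\tag{4.1}$$
It suffices to check this for variations in $C_c^\infty$. The first term is Green's formula. The derivative in a direction $\dot\eta$ equals
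$$-\int_{\mathcal D^\pm}\big(u_3\mathbf u-\tfrac12|\mathbf u|^2\mathbf e_3\big)\cdot(\nabla\dot\eta,0).$$
The field in parentheses is divergence-free, so the divergence theorem gives the second term.

**Part 2 (The two potentials).** Let $\eta,\varphi\in C_c^\infty$ be small in $\mathcal E^p$, let $\Omega=\bar\Omega+\nabla^\perp\varphi$, and write $\gamma(x)=(x,\eta(x))$. Define
$$\mathbf U(X)=\frac1{4\pi}\lim_{R\to\infty}\int_{|x|<R}\frac{(X-\gamma(x))\times\boldsymbol\omega(x)}{|X-\gamma(x)|^3}\,dx .$$
For $\eta=\varphi=0$ this field is $\operatorname{sgn}(X_3)(U,0)$. In general the vorticity measure differs from the flat one by a compactly supported measure. That measure is divergence-free, because $\operatorname{div}\Omega=0$ and $\boldsymbol\omega\cdot\nu=0$. Hence $\mathbf U$ is divergence-free and curl-free in $\mathcal D^\pm$, and
$$\mathbf U\mp(U,0)=\nabla\phi^\pm=O(|X|^{-2})$$
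with $\phi^\pm$ harmonic and vanishing at infinity. By the jump relation, the traces of $\mathbf U$ are
$$\mathbf v^\pm=\mathbf w\pm\tfrac12\mathbf j,\qquad\mathbf j=(J,j_3)=\frac{\nu\times\boldsymbol\omega}{|\nu|^2}.$$
Direct computation gives
$$\mathbf j\cdot\nu=0,\qquad|\mathbf j|=|\boldsymbol\omega|/|\nu|,\qquad J+j_3\nabla\eta=\Omega^\perp=2U-\nabla\varphi .$$
So the trace $f^\pm$ of $\phi^\pm$ has gradient $W+w_3\nabla\eta\mp\frac12\nabla\varphi$. Since $f^\pm$ and $\theta$ belong to $L^4$,
$$f^\pm=\theta\mp\varphi/2 .\tag{4.2}$$

Put $Q^\pm=\frac12|\mathbf v^\pm|^2-v_3^\pm F_1-\frac12|U|^2$. Apply (4.1) with $\mathbf v=\mathbf v^\pm\mp(U,0)$. Its two coefficients are $F_1\pm U\cdot\nabla\eta$ and $Q^\pm\mp U\cdot\nabla f^\pm$. Therefore
$$d\Big(\mathcal K^\pm(\eta,f^\pm)-\int\eta\,U\cdot\nabla f^\pm\Big)=\mp\int F_1\,df^\pm+Q^\pm\,d\eta .\tag{4.3}$$
The identities for $\mathbf j$ also give
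$$Q^+-Q^-=\mathbf w\cdot\mathbf j-j_3F_1=\Omega^\perp\!\cdot W,$$
and show that $\frac12(Q^++Q^-)$ is the expression multiplying $-\mathfrak a$ in (1.3).

**Part 3 (Synthesis).** On a small ball of $\mathcal E^p$, define $f^\pm$ by (4.2) and set
$$\mathcal H=\sum_\pm\Big(1\mp\frac{\mathfrak a}2\Big)\Big(\mathcal K^\pm(\eta,f^\pm)-\int\eta\,U\cdot\nabla f^\pm\Big)+\int\Big(\frac{\mathfrak{ga}}2\eta^2+\kappa(|\nu|-1)+\frac{\mathfrak a}2\eta\,U\cdot\nabla\psi\Big).$$
This function is smooth. Note that $(1+\frac{\mathfrak a}2)f^--(1-\frac{\mathfrak a}2)f^+=\psi$. At the points considered in Part 2, (4.3) and (3.2) thus give
$$d\mathcal H=\int\Big(F_1-\frac{\mathfrak a}2U\cdot\nabla\eta\Big)d\psi-\Big(F_2-\frac{\mathfrak a}2U\cdot\nabla\psi\Big)d\eta=\langle u+N(u),du\rangle .$$
These points are dense, by Proposition 3.1, so the identity holds on the whole ball. Hence $\mathrm{Id}+N'(u)$ is the Hessian of $\mathcal H$, and it is symmetric. ∎

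## 5. Symmetric reduction and proof of Theorem 1.1

Set $r=s-3/4>3$ and $r'=r-3/2>3/2$. The multiplier
$$L=\Lambda M\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
is skew-adjoint on $L^2$. By (3.1), $\mathrm{Id}\pm L$ is an isomorphism from $H^{p+3/2}$ onto $H^p$ for every $p$. We deduce Theorem 1.1 from the following statement.

**Proposition 5.1 (Symmetric systems).** *Let $S$ be a Lipschitz map from a ball about $0$ in $H^{r'}$ to $\mathcal L(H^{r'})$. Assume that $S(0)=\mathrm{Id}$ and that each $S(v)$ is symmetric in $L^2$. There are $\delta,\varepsilon_1,c,C>0$ such that, if $\|v_0\|_r\le\varepsilon\le\varepsilon_1$, the problem*
$$v_t=S(v)Lv,\qquad v(0)=v_0,\tag{5.1}$$
*has a solution $v\in C(I;H^r)\cap C^1(I;H^{r'})$ on $I=[-c/\varepsilon,c/\varepsilon]$, with $\|v(t)\|_r\le C\varepsilon$. Any solution on a subinterval containing $0$ that is continuous in $H^{r'}$, bounded in $H^r$, and satisfies $\|v(t)\|_{r'}\le\delta$ coincides with it.*

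### 5.1 Norms adapted to the generator

We use the Heinz–Kato inequality [K1]. Let $B_1,B_2$ be positive self-adjoint operators on two Hilbert spaces. Let $T$ be a linear map between these spaces that sends $\operatorname{Dom}B_1$ into $\operatorname{Dom}B_2$, with $\|Tz\|\le C_0\|z\|$ and $\|B_2Tz\|\le C_0\|B_1z\|$. Then, for $0<\lambda<1$, $T$ sends $\operatorname{Dom}B_1^\lambda$ into $\operatorname{Dom}B_2^\lambda$, and $\|B_2^\lambda Tz\|\le C_0\|B_1^\lambda z\|$.

**Lemma 5.2.** *There is $\delta>0$ such that, for $\|v\|_{r'}\le\delta$ and $0\le p\le r$, the space $H^p$ has a Hilbert norm $|\cdot|_{v,p}$, uniformly equivalent to $\|\cdot\|_p$, with two properties. The operator $A_v=S(v)L$ generates a strongly continuous group of isometries for this norm. For $v,\tilde v$ in the same ball,*
$$|z|_{\tilde v,p}\le(1+C\|v-\tilde v\|_{r'})\,|z|_{v,p}.\tag{5.2}$$

*Proof.* A symmetric operator that is bounded on $H^{r'}$ is bounded on $H^{-r'}$ by duality, and on the intermediate spaces by interpolation. Hence
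$$\|S(v)-S(\tilde v)\|_{\mathcal L(H^p)}\le C\|v-\tilde v\|_{r'},\qquad0\le p\le r'.\tag{5.3}$$
For small $\delta$, a Neumann series shows that $\mathrm{Id}\pm A_v$ is an isomorphism from $H^{p+3/2}$ onto $H^p$ for these $p$. Also, $(z,\tilde z)_v=\langle S(v)^{-1}z,\tilde z\rangle$ is an equivalent inner product on $L^2$. For this product, $A_v$ with domain $H^{3/2}$ is skew-symmetric. It is skew-adjoint, since $\mathrm{Id}\pm A_v$ is onto.

After complexifying, let $B_v=(\mathrm{Id}-A_v^2)^{1/2}$ and let $|z|_{v,p}$ be the $(\cdot,\cdot)_v$-norm of $B_v^{2p/3}z$. By the spectral theorem, $e^{tA_v}$ is a strongly continuous group of isometries of $\operatorname{Dom}B_v^{2p/3}$, and
$$|z|_{v,p+3/2}=|(\mathrm{Id}-A_v)z|_{v,p}.\tag{5.4}$$
It remains to prove that this domain is $H^p$, with equivalent norm, and that (5.2) holds.

Both claims hold for $p=0$, by (5.3). Suppose they hold for some $p\le r'$. Then (5.4) and the isomorphism property give the first claim for $p+3/2$. With $e=\|v-\tilde v\|_{r'}$, (5.3) gives
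$$|z|_{\tilde v,p+3/2}\le(1+Ce)\big(|(\mathrm{Id}-A_v)z|_{v,p}+Ce\|z\|_{p+3/2}\big)\le(1+C'e)\,|z|_{v,p+3/2}.$$
In particular both claims hold for $p=3/2$.

The Heinz–Kato inequality, applied to the identity map, now gives (5.2) for $0<p<3/2$. It also gives the first claim, by comparison with the Fourier multiplier $B_0$. Repeating the step from $p$ to $p+3/2$ reaches every $p\le r$. ∎

### 5.2 Proof of Proposition 5.1

We treat $t\ge0$; negative times are handled in the same way.

**Part 1 (The frozen flow).** For $0<\tau\le1$, set $t_j=j\tau$ and define
$$v^\tau(t)=e^{(t-t_j)A_{v_j}}v_j\quad(t_j\le t\le t_{j+1}),\qquad v_{j+1}=v^\tau(t_{j+1}).$$
Let $e_j=|v_j|_{v_j,r}$. On the $j$-th step the norm $|v^\tau|_{v_j,r}$ is constant, so $\|v^\tau\|_r+\|\partial_tv^\tau\|_{r'}\le Ce_j$. Thus $\|v_{j+1}-v_j\|_{r'}\le C\tau e_j$, and (5.2) gives
$$e_{j+1}\le(1+C\tau e_j)\,e_j .$$
If $c$ and $\varepsilon_1$ are small, induction shows that $e_j\le2e_0\le C\varepsilon$ for $t_j\le c/\varepsilon$. In particular the scheme stays in the ball of Lemma 5.2. On $[0,c/\varepsilon]$ we obtain, using (5.2) once more,
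$$\|v^\tau\|_r+\|\partial_tv^\tau\|_{r'}\le C\varepsilon,\qquad|v^\tau(t)|_{v_0,r}\le e^{C\varepsilon t}\,|v_0|_{v_0,r}.\tag{5.5}$$

**Part 2 (Comparison).** Let $y$ be either $v^{\tau'}$ or a solution as in the uniqueness statement. In the second case put $\tau'=0$ and $\underline y=y$. In the first, let $\underline y(t)$ be the value of $y$ at the start of its current step. Write $R=\sup\|y\|_r$ and $Z=v^\tau-y$. On $[t_j,t_{j+1}]$,
$$Z_t=A_{v_j}Z+g,\qquad g=\big(S(v_j)-S(\underline y)\big)Ly,\qquad\|g\|_{r'}\le CR\big(\|Z\|_{r'}+\varepsilon(\tau+\tau')\big).$$
Duhamel's formula is valid in $L^2$, since $r'>3/2$. It gives
$$|Z(t)|_{v_j,r'}\le|Z(t_j)|_{v_j,r'}+C\int_{t_j}^t\|g\|_{r'} .$$
Each change of norm costs a factor $1+C\varepsilon\tau$, and the product of these factors is bounded on $I$. Hence
$$\|Z(t)\|_{r'}\le CR\int_0^t\big(\|Z\|_{r'}+\varepsilon(\tau+\tau')\big).$$
By Gronwall's lemma, $\sup\|Z\|_{r'}\to0$ as $\tau+\tau'\to0$. So $v^\tau$ converges in $C(I;H^{r'})$ to some $v$, and every solution as in the statement equals $v$.

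By (5.5), $\|v\|_r\le C\varepsilon$, and $v$ is weakly continuous in $H^r$. We can pass to the limit in $L^2$ in the integral form of the scheme, so $v$ solves (5.1).

**Part 3 (Regularity of the limit).** Weak lower semicontinuity in (5.5) gives
$$\limsup_{t\to0}|v(t)|_{v_0,r}\le|v_0|_{v_0,r}.$$
This is a Hilbert norm and $v$ is weakly continuous, so $v$ is strongly continuous at $0$. After decreasing $\varepsilon_1$, we may restart the scheme from $v(t_0)$ at any $t_0\in I$. By Part 2 it converges to $v$ near $t_0$. Hence $v\in C(I;H^r)$, and (5.1) gives $v\in C^1(I;H^{r'})$. ∎

### 5.3 Proof of Theorem 1.1

**Part 1 (Change of unknown).** The CDE is translation invariant. Replacing $Y(t,x)$ by $Y(t,x-\frac{\mathfrak a}2Ut)$ preserves the class of solutions and removes the transport terms in (3.2). The CDE then becomes
$$u_t=L(u+N(u)).\tag{5.6}$$
By Proposition 3.1, $u\mapsto v=u+N(u)$ is an analytic local diffeomorphism of $H^r$ and of $H^{r'}$. The two local inverses agree on a small ball of $H^r$. By Propositions 3.1 and 4.1, $S(v)=\mathrm{Id}+N'(u)$ satisfies the hypotheses of Proposition 5.1.

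For small $u\in C(I;H^r)\cap C^1(I;H^{r'})$ we have $v_t=S(v)u_t$, so (5.6) is equivalent to (5.1). Since $\|u(0)\|_r\le C\varepsilon$, we obtain a solution of (5.6) in this class for $|t|\le c/\varepsilon$, with $\|u\|_r\le C\varepsilon$.

**Part 2 (Return to $\mathcal X^s$).** The elevation $\eta=\Lambda^{-1}u_1$ belongs to $C(I;H^{s+1/4})\cap C^1(I;H^{s-5/4})$. The potential $\psi=M^{-1}u_2$ belongs to $C(I;E^r)$ and satisfies
$$\psi(t)=\psi(0)-\int_0^t\Lambda\big(u_1+N_1(u)\big).$$
The integrand is continuous in $H^{r-1}=H^{s-7/4}$, so $\psi\in C^1(I;H^{s-7/4})$. In particular $\psi$ is continuous in $L^2$, and therefore in $L^2\cap E^r=H^{s-1/4}$.

**Part 3 (Uniqueness).** Let $\tilde Y$ be another solution in the stated class with the same datum. The set of times where $\tilde Y=Y$ is closed. Near any such time $\tilde Y$ is small in $\mathcal E^r$, so it yields a solution of (5.1). By Proposition 5.1, $\tilde Y=Y$ near that time. The set is thus also open, and it equals $I$. ∎

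## 6. Paralinearization

This section proves Theorem 1.2. We first paralinearize $\mathsf t$ with exact Weyl symbols, and expand them only afterwards. With the centered difference $\Delta^c_z\eta(x)=\big(\eta(x+\frac z2)-\eta(x-\frac z2)\big)/|z|$, set
$$\Sigma^\omega=\mathrm{p.v.}\!\int\chi(z)\frac{h(\hat z)}{|z|^n}\,\tilde k(\Delta_z^c\eta)\,e^{-iz\cdot\xi}\,dz,$$
$$\Sigma^\eta=\mathrm{p.v.}\!\int\frac{h(\hat z)}{|z|^{n+1}}\Big[k'(\Delta_z\eta)\,\omega(x-z)-\chi(z)\,k'(\Delta_z^c\eta)\,\omega(x-\tfrac z2)\,e^{-iz\cdot\xi}\Big]dz .$$

### 6.1 Bony reduction

**Proposition 6.1.** *With remainders as in (1.6),*
$$\mathsf t(\eta)\omega=a^\omega(0,D)\omega+\mathrm{Op}^{BW}(\Sigma^\omega)\omega+\mathrm{Op}^{BW}(\Sigma^\eta)\eta+R^\omega\omega+R^\eta\eta .$$

*Proof.* The constant $k(0)$ contributes $a^\omega(0,D)\omega$. Write $\tilde k=\sum_{j\ge\ell}k_jX^j$, and consider the terms with $k_j\ne0$. Let $\xi_0$ be the frequency of $\omega$, let $\xi_1,\dots,\xi_j$ be those of $\eta$, and let $\Xi$ be the sum of all of them.

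**Part 1 (Multilinear symbols).** Splitting the integral with $\chi(z)$ writes the $j$-th symbol as $m_j^{\rm loc}+m_j^{\rm tail}$, where
$$m_j^{\rm tail}=\sum_{\mathsf I\subset\{1,\dots,j\}}(-1)^{|\mathsf I|}c_j\Big(\xi_0+\sum_{l\in\mathsf I}\xi_l\Big),\qquad c_j(\zeta)=\int(1-\chi(z))\frac{h(\hat z)}{|z|^{n+j}}e^{-iz\cdot\zeta}dz .$$
Since $n+j>d$, integration by parts gives $|c_j(\zeta)|\le C^j\langle\zeta\rangle^{-\varrho}$. Moreover,
$$|m_j^{\rm loc}|\le C^j\prod_{l\ge1}\langle\xi_l\rangle .$$
This follows from local integrability if $\beta>0$, and from Lemma 2.1 if $\beta=0$.

Let $m_{j,l}$ be the part of $m_j^{\rm tail}$ in which $l\notin\mathsf I$. Put $\chi_l=\chi\big(2(\Xi-\xi_l)/(\epsilon|\Xi+\xi_l|)\big)$ and
$$\tilde m_j=\chi_0\,m_j^{\rm loc}+\sum_{l=1}^j\chi_l\,(m_j^{\rm loc}+m_{j,l}).$$
We claim that the symbols $k_j\tilde m_j$ sum to $\mathrm{Op}^{BW}(\Sigma^\omega)\omega+\mathrm{Op}^{BW}(\Sigma^\eta)\eta$.

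Indeed, the operator $f\mapsto\int G(x,z)f(x-z)\,dz$ has Weyl symbol $\int G(x+\frac z2,z)e^{-iz\cdot\xi}dz$. So $\Sigma^\omega$ is the Weyl symbol of the local part, acting on $\omega$. Likewise $\Sigma^\eta$ is the Weyl symbol of the derivative of $\mathsf t(\eta)\omega$ in a direction $f$, with the tail term containing $f(x-z)$ omitted. Passing from Weyl to Bony–Weyl quantization in the $l$-th argument multiplies the multilinear symbol by $\chi_l$. These identities are exact for the truncated integrals, and they pass to the limit by dominated convergence in frequency.

**Part 2 (The remainder).** Let $\xi_*$ be the first frequency of largest modulus. We show that
$$|m_j^{\rm loc}+m_j^{\rm tail}-\tilde m_j|\le C^j\langle\xi_*\rangle^{-\varrho}\prod_{l\ne*}\langle\xi_l\rangle^{\varrho+2}.\tag{6.1}$$
Suppose that $|\xi_*|>(4j/\epsilon)|\xi_l|$ for all $l\ne*$. Then $\chi_*=1$ and the other $\chi_l$ vanish. The difference consists of tail terms whose argument contains $\xi_*$, and thus has modulus at least $|\xi_*|/2$. The decay of $c_j$ gives (6.1). In the opposite case $\langle\xi_*\rangle\le Cj\prod_{l\ne*}\langle\xi_l\rangle$, and (6.1) follows from the bounds of Part 1.

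Define $R^\omega$ by the region $*=0$. Define $R^\eta$ by the other regions, acting on the argument of frequency $\xi_*$. We have $\langle\Xi\rangle^s\le(j+1)^s\langle\xi_*\rangle^s$. For $s_0>\varrho+2+d/2$, Young's inequality bounds the $j$-th terms by $(j+1)^{s+1}C^j\|\eta\|_{s_0}^{j-\ell}$ times the right-hand sides of (1.6). The series converge on a ball independent of $s$. The regions are invariant under a simultaneous change of sign of the frequencies, so the remainders preserve real functions. ∎

### 6.2 Expansion of the symbols

**Lemma 6.2.** *Let $\gamma\ge0$ and let $G$ be a $C^1$ function on $\mathbb S^{d-1}\times[-2,2]$ with values in a Banach space. If $\gamma=0$, assume that $G(\cdot,0)$ is odd. Then*
$$\mathcal I(\xi)=\mathrm{p.v.}\!\int\chi(z)|z|^{\gamma-d}G(\hat z,|z|)\,e^{-iz\cdot\xi}dz$$
*is smooth, and $\|\partial^\alpha\mathcal I(\xi)\|\lesssim\langle\xi\rangle^{-\gamma-|\alpha|}\|G\|_{C^m}$ for every integer $m>\gamma+|\alpha|$.*

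*Proof.* Differentiation in $\xi$ raises $\gamma$, so assume $\alpha=0$. Split the integral with $\chi(\langle\xi\rangle z)$. The inner part is $O(\langle\xi\rangle^{-\gamma})$. When $\gamma=0$, this is seen by subtracting $G(\hat z,0)$ from $G(\hat z,|z|)e^{-iz\cdot\xi}$. The outer part is bounded for $|\xi|\le1$. For $|\xi|\ge1$, integrating by parts $m$ times bounds it by
$$|\xi|^{-m}\int_{|z|\gtrsim1/|\xi|}|z|^{\gamma-d-m}dz\lesssim|\xi|^{-\gamma}.\qquad∎$$

*Proof of Theorem 1.2.* In view of Proposition 6.1, set
$$b^\omega=\Sigma^\omega+a^\omega(0,\xi)-a^\omega(\nabla\eta,\xi),\qquad b^\eta=\Sigma^\eta-\omega\,a^\eta(\nabla\eta,\xi).$$

**Part 1 (Removal of the cutoff).** If $\beta=0$, the symbols (1.5) are the principal-value integrals (1.4) with $\chi$ replaced by $1$. This follows from
$$\int_0^\infty\frac{\sin\lambda t}\lambda\,d\lambda=\frac\pi2\operatorname{sgn}t,\qquad\int_0^\infty\frac{1-\cos\lambda t}{\lambda^2}\,d\lambda=\frac\pi2|t| .$$
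By integration by parts, the oscillatory integrals containing $1-\chi$ are smooth for $\xi\neq0$ and rapidly decreasing. The non-oscillatory one, in $a^\eta$, is independent of $\xi$. Their amplitudes are smooth in $\hat z$ with no loss of derivatives on $\eta$. They therefore contribute to $b^\omega$ and $b^\eta$ in the stated classes, and we may work with (1.4) for every $\beta$.

**Part 2 (Symbol classes).** For $z=\lambda\vartheta$ we have
$$\Delta_z\eta=\int_0^1\vartheta\cdot\nabla\eta(x-t\lambda\vartheta)\,dt,\qquad\Delta_z^c\eta=\int_{-1/2}^{1/2}\vartheta\cdot\nabla\eta(x+t\lambda\vartheta)\,dt .$$
These formulas define $H^s$-valued $C^m$ functions of $(\vartheta,\lambda)\in\mathbb S^{d-1}\times[-2,2]$ when $\eta\in H^{s+m+1}$. Both equal $\vartheta\cdot\nabla\eta$ at $\lambda=0$. Taylor's formula and the standard tame product and composition estimates in $H^s$ then bound the amplitudes below in $C^m$, with a finite loss of derivatives and the required vanishing order.

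The centered difference is even in $\lambda$, so
$$h(\vartheta)\big[k(\Delta_z^c\eta)-k(\vartheta\cdot\nabla\eta)\big]=\lambda^2G(\vartheta,\lambda).$$
Lemma 6.2 with $\gamma=\beta+2$ gives $b^\omega\in\Gamma^{-\beta-2}_{\ge\ell}$.

Similarly, define $G_1$ and $G_2$ by
$$\begin{aligned}
\lambda G_1&=h(\vartheta)\big[k'(\Delta_z\eta)\,\omega(x-z)-k'(\vartheta\cdot\nabla\eta)\,\omega(x)\big],\\
\lambda G_2&=h(\vartheta)\big[k'(\Delta^c_z\eta)\,\omega(x-\tfrac z2)-k'(\vartheta\cdot\nabla\eta)\,\omega(x)\big].
\end{aligned}$$
If $\beta=0$, the right-hand sides are invariant under $(\vartheta,\lambda)\mapsto(-\vartheta,-\lambda)$, so $G_1(\cdot,0)$ and $G_2(\cdot,0)$ are odd. The local part of $b^\eta$ is
$$\mathrm{p.v.}\!\int\chi(z)|z|^{\beta-d}\big(G_1-G_2e^{-iz\cdot\xi}\big)dz,$$
which has order $0$ by Lemma 6.2. The remaining part is independent of $\xi$. Its integrand obeys the tame bound with a factor $|z|^{-n-\ell}$, because $\|\Delta_z\eta\|_s\le2\|\eta\|_s/|z|$. This factor is integrable at infinity, so $b^\eta\in\Gamma^0_{\ge\ell}[\omega]$.

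Finally, Lemma 6.2 with $\gamma=\beta$ applies to $a^\omega$ and to $\nabla_\xi a^\eta$. Since $a^\eta$ vanishes at $\xi=0$, this gives the classes of the principal symbols.

**Part 3 (Reality and parity).** All kernels are real, so each symbol satisfies $a(x,-\xi)=\overline{a(x,\xi)}$. If $\beta=0$, the kernels of $\Sigma^\omega$ and $a^\omega$ are odd in $z$. Hence $a^\omega$ and $b^\omega$ are purely imaginary and odd. The kernel of $\mathsf t(\eta)$ changes sign when $x$ and $x-z$ are exchanged, which gives skew-adjointness. Differentiating (1.5) gives $\partial_\xi a^\eta=i\partial_Pa^\omega$. ∎
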